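\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\lsp}{\mathrm{LSP}}

\begin{document}

\title[Affine dual equivalence and medians]{Affine dual equivalence and
medians: a short proof of local Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf and Billey extended Haiman's dual equivalence to starred strong
tableaux, the objects that generate the $k$-Schur functions. They proved
that the resulting graphs are D graphs, that their components on two
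adjacent colors are Schur positive, and that spin is constant on
components. The positivity came from a reduction to finitely many cases
and a computer verification. We give a short proof of the whole theorem by
hand, for the same graphs and for all skew shapes. Each affine dual
equivalence fixes the median of the three contents on which it acts, and
we show that this forces local Schur positivity. The remaining assertions
follow from a description of the involutions on the abacus, where three of
the original five cases become conjugation by a reflection.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-Schur functions of Lapointe, Lascoux and Morse \cite{LLM} arose
from the study of Macdonald polynomials. Lam, Lapointe, Morse and
Shimozono \cite{LLMS} proposed a formula for them as a sum over starred
strong tableaux. These are marked saturated chains of $(k+1)$-cores,
weighted by a statistic called spin. Blasiak, Morse, Pun and Summers
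\cite{BMPS} have since proved that this sum is Schur positive.

Dual equivalence asks for finer information, namely a partition of the
terms of such a sum into Schur positive classes. Building on work of
Haiman \cite{Haiman} and Assaf \cite{Assaf}, Assaf and Billey \cite{AB}
constructed involutions $\vp_i$ on the starred strong tableaux of any skew
shape. Their main theorem \cite[Theorem 7.15]{AB} says that the graph of
these involutions is a D graph, that it is locally Schur positive on two
colors, and that spin is constant on its components. Their proof treats
each kind of ribbon swap separately to show that $\vp_i$ is an involution
preserving spin. It then develops flattening and cloning maps, which
reduce the components of rank four to a finite list that is checked by
computer. For this last check they also mention an approach of Assaf
through reading words, which we have not seen.

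We give a new proof of their theorem, stated below as
Theorem~\ref{thm:main}. It rests on two observations. The first is that
$\vp_i$ may change two of the three contents on which it acts, but never
their median. As a result, on a two-colored component, all words $wxyz$ of
contents with alternating signature agree on whether $w<z$. This gives
local Schur positivity in a few lines (Proposition~\ref{prop:median}), in
place of flattening, cloning and the computation. The second is that the
basic swap, its twofold version and the double swap of \cite{AB} all carry
one reflection past its neighbors by conjugation. One calculation in rank
two then shows that all three preserve spin, and the rank function spares
us from checking that the new chains are saturated. The only outside
results used are standard facts about the abacus and the poset of cores,
and Gessel's expansion of Schur functions.

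The involutions, the notion of a witness and the division of rank two
intervals into types are due to Assaf and Billey; we prove what we need
about them from the start. Conjugation relations of the kind used here
appear in the monoid of Bergeron and Sottile \cite{BS}, and Benedetti and
Bergeron \cite{BB} studied their affine analogs. Assaf, Bergeron and
Sottile \cite{ABS} used the finite relations to define involutions, whose
local properties they checked by computer. The closest precedent we know
for Proposition~\ref{prop:median} is the theorem of Blasiak and Fomin
\cite{BF} that switchboards have symmetric generating functions. An edge
of a switchboard preserves the set of letters on which it acts, which
$\vp_i$ need not do.

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:degs} recalls
D graphs and proves the median criterion. Section~\ref{sec:poset}
describes short chains of cores. In Section~\ref{sec:affine} we define the
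involutions, establish their properties and check that they are those of
\cite{AB}. The main theorem follows in Section~\ref{sec:graph}, and the
Appendix has an example of each kind of edge.

\section{Basic definitions}\label{sec:defs}

\subsection{Cores and the abacus}

Fix $n=k+1\ge2$; from now on $k$ is free to serve as an index. The cell in
column $i$ and row $j$ of a Young diagram has \emph{content} $i-j$. The
\emph{abacus} \cite{JK} of a partition $\lambda$ has a \emph{bead} at each
integer $\lambda_j-j+1$, $j\ge1$, and a \emph{spacer} at every other
integer. Moving a bead from $a$ to a spacer at $b>a$ adds a ribbon with
contents $a,\dots,b-1$, which we identify with the interval $[a,b]$. The
positions of the beads between $a$ and $b$ determine the shape of this
ribbon, and their number is its height minus one.

A partition is an \emph{$n$-core} exactly when there is a function
$L:\mathbb Z\to\mathbb Z$ such that
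\[
L(x+n)=L(x)+1,\qquad x\text{ is a bead}\iff L(x)\le0 .
\]
This function is unique, and we call $L(x)$ the \emph{level} of $x$.

The \emph{copies} of an interval $Z=[a,b]$ are its translates $Z+kn$. If
$0<b-a<n$, the reflection $t_Z$ interchanges the two endpoints of every
copy of $Z$. It acts on $n$-cores by $L\mapsto L\circ t_Z$. A point or an
interval lies \emph{inside} $[a,b]$ if it is contained in the open
interval $(a,b)$.

\subsection{Starred strong tableaux}

The $n$-cores form a graded poset under containment \cite{Lascoux,LLMS}.
When one core covers another, the components of their difference are
ribbons of a common shape. A \emph{starred strong tableau} $S^*$ of shape
$\nu/\mu$ and rank $m$ is a saturated chain of $m$ covers from $\mu$ to
$\nu$, with one ribbon starred in each cover. Let $c_i$ be the largest
content in the $i$th starred ribbon. The \emph{signature} of $S^*$ has
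$\sigma_i=+$ if $c_i<c_{i+1}$ and $\sigma_i=-$ if $c_i>c_{i+1}$. If the
$i$th cover has $N_i$ ribbons of height $h_i$, and $d_i$ of them have
smaller contents than the starred one, then
\[
\spin(S^*)=\sum_{i=1}^m\bigl(N_i(h_i-1)+d_i\bigr).
\]

\subsection{Quasisymmetric functions}

For $\sigma\in\{+,-\}^{m-1}$, let $Q_\sigma$ be the sum of the monomials
$x_{i_1}\cdots x_{i_m}$ with $i_1\le\dots\le i_m$ and with $i_j<i_{j+1}$
whenever $\sigma_j=-$. In degree four, Gessel's expansion \cite{Gessel} of
the Schur functions reads
\begin{equation}\label{eq:gessel}
\begin{gathered}
s_4=Q_{+++},\qquad s_{22}=Q_{+-+}+Q_{-+-},\qquad s_{1111}=Q_{---},\\
s_{31}=Q_{-++}+Q_{+-+}+Q_{++-},\qquad s_{211}=Q_{+--}+Q_{-+-}+Q_{--+}.
\end{gathered}
\end{equation}

\section{Dual equivalence}\label{sec:degs}

\subsection{D graphs}

Consider a finite set $V$ with a signature
$\sigma:V\to\{+,-\}^{m-1}$ and a set $E_i$ of edges of color $i$ for each
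$1<i<m$. We keep the numbering of the axioms in \cite{AB}.

\begin{definition}
These data form a \emph{D graph} if the following hold.
\begin{itemize}
\item[(ax1)] A vertex $v$ is on one edge of $E_i$ if
$\sigma_{i-1}(v)\ne\sigma_i(v)$, and on none otherwise.
\item[(ax2)] An edge of $E_i$ changes $\sigma_i$, and it preserves
$\sigma_j$ for $j<i-2$ and for $j>i+1$.
\item[(ax3)] Let $\{v,v'\}\in E_i$. If $\sigma_{i-2}(v)\ne\sigma_{i-2}(v')$
then $\sigma_{i-2}(v)\ne\sigma_{i-1}(v)$. If
$\sigma_{i+1}(v)\ne\sigma_{i+1}(v')$ then $\sigma_{i+1}(v)\ne\sigma_i(v)$.
\item[(ax5)] If $|i-j|\ge3$, $\{u,v\}\in E_i$ and $\{v,w\}\in E_j$, then
$\{u,v'\}\in E_j$ and $\{v',w\}\in E_i$ for some $v'$.
\end{itemize}
A D graph is \emph{locally Schur positive on two colors}, or $\lsp_2$, if
for each $2<i<m$ and each component $C$ of $(V,E_{i-1}\cup E_i)$, the sum
$\sum_{v\in C}Q_{\sigma_{i-2}(v)\sigma_{i-1}(v)\sigma_i(v)}$ is symmetric
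and Schur positive.
\end{definition}

\subsection{A criterion for local Schur positivity}

Three integers $x,y,z$ form a \emph{peak} if $x<y>z$ and a \emph{valley}
if $x>y<z$. We allow $x=z$. The median of a peak is $\max(x,z)$, and that
of a valley is $\min(x,z)$.

\begin{proposition}\label{prop:median}
Suppose each $v\in V$ carries a word $c_1\cdots c_m$ of integers with
$c_j\ne c_{j+1}$, and $\sigma_j(v)=+$ exactly when $c_j<c_{j+1}$. Let
$\vp_i$, $1<i<m$, be involutions of $V$ such that
\begin{itemize}
\item[(a)] $\vp_i$ fixes $v$ if $c_{i-1}c_ic_{i+1}$ is monotone, and
otherwise changes this triple from a peak to a valley or conversely;
\item[(b)] $\vp_i$ preserves the median of $c_{i-1}c_ic_{i+1}$ and each
$c_j$ with $|j-i|>1$;
\item[(c)] $\vp_i$ and $\vp_j$ commute when $|i-j|\ge3$.
\end{itemize}
Then the edges $E_i=\{\{v,\vp_i(v)\}:v\ne\vp_i(v)\}$ form an $\lsp_2$
D graph.
\end{proposition}

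\begin{proof}
Axioms 1, 2 and 5 are immediate. Call four consecutive letters $wxyz$
\emph{rising} if their signature is $+++$, $-++$ or $++-$, or if their
signature alternates and $w<z$. If $wxy$ is a peak, then $wxyz$ is rising
exactly when $z>y$ and $z>w$. If $wxy$ is a valley, it is rising exactly
when $z>y$ or $z>w$. In both cases,
\[
wxyz\text{ is rising}\iff z>\operatorname{median}(w,x,y).
\]
Now reverse and negate the word. This shows that when $xyz$ is not
monotone, $wxyz$ is rising exactly when $w<\operatorname{median}(x,y,z)$.
By (b), an edge acting on the first three or the last three of these
letters therefore preserves the property of being rising.

An edge violating Axiom 3 would join $-++$ to $+--$, or $++-$ to $--+$. In
each case only the first is rising, so Axiom 3 holds.

Let $C$ be a component of $E_{i-1}\cup E_i$. Let $N_\tau$ count its
vertices at which $c_{i-2}c_{i-1}c_ic_{i+1}$ has signature $\tau$. A vertex
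with signature $+++$ or $---$ is isolated and contributes $s_4$ or
$s_{1111}$, so assume $C$ has no such vertex. If $C$ is rising, its
signatures are among $-++$, $++-$, $+-+$ and $-+-$. Each color matches
peaks with valleys, so
\[
N_{+-+}=N_{-++}+N_{-+-}\qquad\text{and}\qquad N_{+-+}=N_{++-}+N_{-+-}.
\]
By \eqref{eq:gessel}, the generating function of $C$ is
$N_{-++}\,s_{31}+N_{-+-}\,s_{22}$. If $C$ is not rising, the same count
with all signs reversed gives $N_{+--}\,s_{211}+N_{+-+}\,s_{22}$.
\end{proof}

\section{Chains of $n$-cores}\label{sec:poset}

\subsection{Covering relations}

A \emph{move} from a core is an interval $Z=[a,b]$ with $0<b-a<n$ and
$L(a)<L(b)$. Its \emph{range} is $[L(a),L(b)]$. It is \emph{active} if $a$
is a bead and $b$ is a spacer. Applying $t_Z$ moves a bead to the right
along each of the $L(b)-L(a)$ active copies of $Z$, so it strictly
enlarges the core. If the result is a cover, we call $Z$ a \emph{step}. We
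quote the following from \cite[Proposition 9.5]{LLMS}, where the offsets
play the role of $1-L$.

\begin{proposition}\label{prop:cover}
Every cover is given by a step, and its ribbons are the active copies of
that step. No point inside a step has its level in the range of the step.
\end{proposition}

Thus a starred strong tableau is a sequence $(Z_1,\dots,Z_m)$ of active
steps, and $c_i+1$ is the right endpoint of $Z_i$. An active step leaves a
spacer at its left endpoint and a bead at its right endpoint. So two
consecutive active steps have different left endpoints and different right
endpoints. We will often use two further facts. The first holds because
the poset is graded, and the second is a case of
Proposition~\ref{prop:cover}.
\begin{itemize}
\item[(R)] If a sequence of moves has the same ends and the same length as
a saturated chain, then all its moves are steps.
\item[(G)] A bead inside an active step has smaller level than the bead
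being moved. A spacer inside it has larger level than the spacer being
moved.
\end{itemize}

For any step $Z=[a,b]$, active or not, let $\low(Z)$ count the points
inside $Z$ with level less than $L(a)$. Define the \emph{weight}
\begin{equation}\label{eq:wt}
\wt(Z)=\bigl(L(b)-L(a)\bigr)\,\low(Z)+L(b)-1 ,
\end{equation}
so that $\wt(Z+kn)=\wt(Z)+k$. If $Z$ is active, then its height is
$\low(Z)+1$, and it has $L(b)-1$ active copies to its left. Hence
$\spin(S^*)=\sum_i\wt(Z_i)$.

\subsection{Chains of length two}

A \emph{pair} $(X,Y)$ consists of two consecutive steps, not necessarily
active. Its \emph{ribbons} are the active copies of $X$ and of $Y$. We
sort pairs by the number of residues modulo $n$ among their endpoints.

\smallskip
\emph{Four residues.} Neither step changes the levels at the endpoints of
the other. By (R), $(Y,X)$ is a pair with the same ends and the same
active copies.

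\smallskip
\emph{Three residues.} Replace $Y$ by the copy that shares an endpoint
with $X$, and let $p<q<r$ be the three endpoints. The pair is a \emph{fan}
if one of its steps is $[p,r]$. Otherwise its steps are $[p,q]$ and
$[q,r]$ in some order, and it is a \emph{path}.

\begin{lemma}
A pair with three residues has $r-p<n$.
\end{lemma}

\begin{proof}
Otherwise the pair is a path with $r-p>n$. Then $r-n$ is inside $[p,q]$
and $p+n$ is inside $[q,r]$. Let $u,v,w$ be the initial levels of $p,q,r$.
In either order, the second step has range $[u,w]$. Suppose $[p,q]$ comes
first. Since $L(r-n)=w-1\ge u$, Proposition~\ref{prop:cover} gives
$w-1>v$. At the second step $p+n$ then has level $v+1\in[u,w]$, a
contradiction. Suppose $[q,r]$ comes first. Since $L(p+n)=u+1\le w$, we
get $u+1<v$. At the second step $r-n$ then has level $v-1\in[u,w]$, again
a contradiction.
\end{proof}

There are six ordered choices of two among the three intervals. The
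following table lists the initial levels for which both are moves, where
$\alpha\le\beta\le\gamma$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{levels of }p,q,r&\text{path}&\text{fan}&K&\Lambda\\ \hline
\alpha,\beta,\gamma&[p,q],\,[q,r]&[q,r],\,[p,r]&[q,r]&[\alpha,\beta]\\
\alpha,\gamma,\beta&[p,q],\,[q,r]&[p,r],\,[p,q]&[p,q]&[\alpha,\beta]\\
\alpha,\beta,\gamma&[q,r],\,[p,q]&[p,q],\,[p,r]&[p,q]&[\beta,\gamma]\\
\beta,\alpha,\gamma&[q,r],\,[p,q]&[p,r],\,[q,r]&[q,r]&[\beta,\gamma]
\end{array}
\end{equation}
Here $K$ is the step common to the path and the fan. Let $M$ be the other
step of the path. Both $M$ and $[p,r]$ have the range $\Lambda$, whose
ends must be distinct. In the path $K$ has range $[\alpha,\gamma]$. In the
fan its range is whichever of $[\alpha,\beta]$ and $[\beta,\gamma]$ is not
$\Lambda$. If two of the levels are equal, only the path occurs. Otherwise
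the path and the fan lead to the same core, so by (R) both are pairs as
soon as one is.

\smallskip
\emph{Two residues.} List the integers in the two classes as
$\cdots<z_0<z_1<\cdots$ and put $R_k=[z_k,z_{k+1}]$. Choose the indices so
that the active copies of $X$ are $R_1,R_3,\dots,R_{2N-1}$. Before $X$ we
have $L(z_1)=1-N$ and $L(z_2)=1$. After $X$ we have $L(z_0)=-N$ and
$L(z_1)=1$. A step cannot be followed by a copy of itself, so the active
copies of $Y$ are $R_0,R_2,\dots,R_{2N}$.

\smallskip
Call a pair \emph{abutting} if it has two or three residues. Its ribbons
then have disjoint interiors. A \emph{block} is a maximal union of ribbons
laid end to end, and a \emph{joint} is a point where two of them meet.

With two residues there is just one block. With three, each copy of
$[p,r]$ contains at most one block, and the ranges in \eqref{eq:table}
give two possibilities. Where the copy of $M$ is active, the block is the
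whole copy of $[p,r]$. It consists of two ribbons in the path and of one
in the fan, and we call it \emph{long}. Every other block is a single copy
of $K$, and we call it \emph{short}. The path and the fan have the same
blocks, and short blocks occur only if the three levels are distinct. The
long blocks occupy consecutive copies of $[p,r]$. They all have the same
shape, since by Proposition~\ref{prop:cover} their ribbons do.

A point changes between bead and spacer only when it is an endpoint of a
ribbon, and a joint changes twice. So every abutting pair has the
following property.
\begin{itemize}
\item[(B)] The pair turns the left end of each block from a bead into a
spacer, and the right end from a spacer into a bead. It has no other net
effect on beads and spacers. In a block with several ribbons, the ribbons
are alternately copies of $X$ and of $Y$, and the points inside them keep
their levels throughout.
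\end{itemize}

For intervals $H$ and $X=[x,y]$, put $X^H=[t_H(x),t_H(y)]$. The sequences
$(H,X)$ and $(X^H,H)$ have the same effect on a core. Suppose both are
pairs starting at the same core, with at least three residues. We then
call the change from either one to the other a \emph{pass} of $H$. With
four residues, $X^H=X$. With three, $H$ is not a copy of $[p,r]$, because
$t_{[p,r]}$ reverses the endpoints of both $[p,q]$ and $[q,r]$. So such a
pass is exactly a change between the path and the fan in a row of
\eqref{eq:table}. Here $H$ is a copy of $K$, and $M+kn$ corresponds to
$[p,r]+kn$.

\begin{lemma}\label{lem:pass}
A pass preserves the total weight of the two steps.
\end{lemma}

\begin{proof}
Consider $(X,Y)$ and $(Y,X)$ with four residues. The ranges do not depend
on the order, so by symmetry it suffices to show that applying $Y$ does
not change $\low(X)$. A copy of $Y$ with both endpoints inside $X$ merely
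permutes the levels there. Suppose a copy $Y'$ has exactly one endpoint
inside $X$. That endpoint has level outside the range of $X$ both before
and after. If it changed sides, the range of $Y'$ would contain that of
$X$. But an endpoint of $X$ lies inside $Y'$, so this contradicts
Proposition~\ref{prop:cover}.

With three residues, the rule $\wt(Z+kn)=\wt(Z)+k$ lets us use the copies
shown in \eqref{eq:table}. Put $\delta=0$ in the first two rows and
$\delta=1$ in the last two. The points inside $K$ or $M$ keep their
levels, and those inside $K$ have levels outside $[\alpha,\gamma]$. So
$\low(K)$ is the same in the path and the fan, and
\[
\low([p,r])=\low(K)+\low(M)+\delta ,
\]
where $\delta$ accounts for $q$. The lengths of the two ranges in the fan
add up to $\gamma-\alpha$. Hence the products in \eqref{eq:wt} total
$\delta(\gamma-\beta)$ more for the fan than for the path. The terms
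$L(b)$ make up the difference, as they total $\beta+\gamma$ for the fan
and $\beta+\gamma+\delta(\gamma-\beta)$ for the path.
\end{proof}

\subsection{Chains of length three}

Order intervals by their right endpoints, breaking ties by their left
endpoints, and write $\prec$ for this total order. For example,
$[p,q]\prec[p,r]\prec[q,r]$.

By \emph{time reversal} we mean reading a chain backward and replacing
each $L$ by $1-L$. This interchanges beads and spacers, and it preserves
active moves, blocks, (G) and (B). It reverses the sign in
$L(x+n)=L(x)+1$, so we apply it only to arguments that do not use that
identity.

\begin{lemma}\label{lem:nest}
Let $H=[a,b]$ be an active step immediately before or after an abutting
pair $(X,Y)$. Let $[z_0,z_e]$ be a block made of $e\ge2$ ribbons
$R_k=[z_k,z_{k+1}]$. If $R_0\preceq H\preceq R_{e-1}$, then $H$ lies
inside the block and is contained in one of its ribbons.
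\end{lemma}

\begin{proof}
By time reversal we may assume that $H$ comes first. Take beads, spacers
and levels just after $H$, so that $a$ is a spacer and $b$ is a bead. By
(B), $a\ne z_0$ and $b\ne z_e$. Choose $0\le k<e$ with
$z_k<b\le z_{k+1}$. It remains to rule out $a<z_k$. In that case
$R_0\preceq H$ forces $k\ge1$, so $z_k$ is a joint inside $H$.

Suppose $R_k$ is a copy of $X$. Then $z_k$ is a bead and $z_{k+1}$ is a
spacer, so $b$ is inside $R_k$. Applying (G) to $H$ and to $R_k$ gives
$L(z_k)<L(b)<L(z_k)$.

Suppose instead that $R_{k-1}$ is a copy of $X$. Then $z_{k-1}$ is a bead
and $z_k$ is a spacer, so $a\ne z_{k-1}$. If $a>z_{k-1}$, applying (G) to
$H$ and to $R_{k-1}$ gives $L(a)<L(z_k)<L(a)$. If $a<z_{k-1}$, then
$b\ne z_{k+1}$, because $z_{k+1}=z_e$ with three residues and
$z_{k+1}-z_{k-1}=n$ with two. So the bead at $z_{k-1}$ travels along
$R_{k-1}$ and $R_k$ and jumps over the bead at $b$. Applying (G) to $H$
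and to $R_k$ gives $L(z_{k-1})<L(b)<L(z_{k-1})$. Each case is impossible.
\end{proof}

\section{Affine dual equivalence}\label{sec:affine}

\subsection{The elementary equivalences}

Fix $1<i<m$. The map $\vp_i$ fixes a tableau for which
$c_{i-1}c_ic_{i+1}$ is monotone. Otherwise it changes only the triple
$(Z_{i-1},Z_i,Z_{i+1})$. The \emph{witness} $H$ is the middle one of these
three steps in the order $\prec$, taken to be $Z_{i+1}$ if
$Z_{i-1}=Z_{i+1}$. The triple is then $(H,X,Y)$ or $(X,Y,H)$, with $H$
weakly between $X$ and $Y$. The right endpoint of $H$ is one more than the
median content.

If the pair $(X,Y)$ is abutting, let $B_X$ and $B_Y$ be the blocks
containing $X$ and $Y$. Say that $H$ is \emph{trapped} if the pair is
abutting and one of the following holds:
\begin{itemize}
\item[(T1)] $H$ lies inside $B_X$ or $B_Y$;
\item[(T2)] $B_X$ and $B_Y$ have the same length, and $H$ lies inside some
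ribbon of the pair.
\end{itemize}
By Lemma~\ref{lem:nest}, (T1) holds whenever $B_X=B_Y$. In particular it
holds for every pair with two residues.

\begin{definition}\label{def:phi}
The map $\vp_i$ acts on the triple in one of three ways.

\smallskip
\emph{Exchange}, if $H$ is not trapped. Leave $H$ in place. With four
residues, replace $(X,Y)$ by $(Y,X)$. With three residues and a short
block among $B_X,B_Y$, pass the step in that block across the other step.
With two long blocks, replace $X$ by its copy in $B_Y$ and $Y$ by its copy
in $B_X$.

\smallskip
\emph{Slide}, if $H$ is trapped and is not a ribbon of the pair. Apply
\[
(H,X,Y)\mapsto(X^H,Y^H,H)\qquad\text{or}\qquad(X,Y,H)\mapsto(H,X^H,Y^H).
\]

\emph{Snake}, if $H$ is trapped and is a ribbon of the pair. With three
residues, no ribbon lies inside a block. So there are two residues, and
all three steps are among the intervals $R_k$. Recording them by their
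indices, apply
\[
(h,x,y)\mapsto(x+\epsilon,\,y-\epsilon,\,h)\qquad\text{or}\qquad
(x,y,h)\mapsto(h,\,x-\epsilon,\,y+\epsilon),
\]
where $H=R_h$ and $\epsilon=\pm1$ is the sign of $y-x$.
\end{definition}

\subsection{The involution property}

\begin{theorem}\label{thm:inv}
The map $\vp_i$ is a well-defined involution on the starred strong
tableaux of shape $\nu/\mu$. It interchanges peaks and valleys in
$c_{i-1}c_ic_{i+1}$, and it preserves the witness as an interval.
\end{theorem}

\begin{proof}
In each case we show that the new triple consists of active steps with the
same ends, has witness $H$, and falls under the same case. It is then
clear from Definition~\ref{def:phi} that $\vp_i^2$ is the identity. We
will also see that an exchange reverses the order of the pair under
$\prec$, while a slide or a snake keeps this order and moves $H$ to the
other end. Either change interchanges peaks and valleys.

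\smallskip
\emph{Exchange.} By Section~\ref{sec:poset}, the new steps are active and
lead to the same core. With three residues, the new first step lies in
$B_Y$ and the second in $B_X$. Let $[p,r]$ be a long block among these
two. Since $H$ is not inside it, Lemma~\ref{lem:nest}, applied to the
path, shows that $H$ is not weakly between $[p,q]$ and $[q,r]$. So the old
and the new step in this block lie strictly on the same side of $H$. A
step in a short block, or in a pair with four residues, does not change as
an interval. It differs from $H$, because the two are consecutive either
before or after the exchange.

Hence $H$ lies strictly between the new steps, whose order is reversed.
The blocks $B_X$ and $B_Y$ are only interchanged, and if they have the
same length then the ribbons are unchanged. So $H$ is still not trapped.

\smallskip
\emph{Slide.} If $H$ has no residue in common with the pair, the slide is
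two passes with four residues. It changes neither $X$, $Y$ nor their
ribbons, and there is nothing to prove.

Otherwise we claim that there are $p<q<r$ with $r-p\le n$ such that
\begin{itemize}
\item $X$ and $Y$ are copies of two of $[p,q]$, $[q,r]$, $[p,r]$;
\item $[p,r]$ is contained in a block;
\item $H$ lies inside $[p,r]$ and has $q$ as an endpoint.
\end{itemize}
With three residues, $H$ lies inside a block and hence inside a copy of
$[p,r]$. The only endpoint it can share is $q$, and then the block is
long. With two residues, Lemma~\ref{lem:nest} shows that $H$ is a proper
subinterval of a ribbon and has a joint $q$ as an endpoint. We let $[p,q]$
and $[q,r]$ be the ribbons meeting there.

The other endpoint $q'$ of $H$ is not congruent to $p$, $q$ or $r$. So
$X^H$ and $Y^H$ arise from $X$ and $Y$ by replacing $q$ with $q'$, and
they are again intervals of length less than $n$. By time reversal,
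suppose the triple is $(H,X,Y)$. Write $H=[a,b]$, and let
$L_0,L_1,L_2,L_3$ be the successive level functions. Then $X^H$ and $Y^H$
lead from $L_0=L_1\circ t_H$ through $L_2\circ t_H$ to $L_3\circ t_H$.
They interchange the same levels as $X$ and $Y$, so they are active moves.
Since $a$ and $b$ lie inside a block, (B) gives $L_3(a)>0\ge L_3(b)$. Thus
$H$ is an active move from $L_3\circ t_H$ to $L_3$. By (R), all three
moves are steps.

The intervals $[p,q]$ and $[p,q']$ precede $H$, while $[q,r]$, $[q',r]$
and $[p,r]$ follow it. An interval in any other copy of $[p,r]$ is on the
same side of $H$ as that copy. So $X^H$ and $Y^H$ lie strictly on the same
sides of $H$ as $X$ and $Y$.

Finally, $H$ shares only one residue with the new pair, so it is not one
of its ribbons. With two residues it is automatically trapped. With three,
(T2) cannot have held: blocks $B_X,B_Y$ of equal length force a path, and
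$q$ is inside no ribbon of a path. So $[p,r]$ is $B_X$ or $B_Y$, and (T1)
persists after the slide.

\smallskip
\emph{Snake.} Apply the description of pairs with two residues to the
first two steps and to the last two. After a shift of indices, the active
copies of the three steps are the $R_k$ with
\[
|k|\le N-1,\qquad |k|\le N,\qquad |k|\le N+1,
\]
respectively, where $k$ has the parity of the bound. Every peak or valley
of such copies falls under the snake case, by Lemma~\ref{lem:nest}. By the
symmetry $k\mapsto-k$ we may take $\epsilon=1$. The triples $(h,x,y)$ with
the witness first are those with
\[
-N\le x<h<y\le N+1 .
\]
The triples $(x',y',h)$ with the witness last are those with
\[
1-N\le x'\le h<y'\le N .
\]
Since $y$ and $h$ have the same parity, the substitution $x'=x+1$,
$y'=y-1$ is a bijection between these two sets.
\end{proof}

\subsection{Invariance of spin}

\begin{lemma}\label{lem:twopasses}
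A slide is a composition of two passes of $H$.
\end{lemma}

\begin{proof}
Keep the notation of the preceding proof. As $\vp_i$ is an involution, we
may assume that the triple is $(H,X,Y)$. We may also assume that $H$
shares a residue with the pair. By (R), it suffices to show that the
middle term of $(X^H,H,Y)$ is a move, that is, $L_2(a)>L_2(b)$.

If no active copy of $X$ has $q$ as an endpoint, then
$L_2(a)>0\ge L_2(b)$. Otherwise $q$ is a joint. If $q=a$, then $X$ brings
a bead to $a$, and the copy $[q,r]$ of $Y$ carries it over the bead at
$b$. If $q=b$, then $X$ leaves a spacer at $b$, and the copy $[p,q]$ of
$Y$ carries it over the spacer at $a$. In both cases (G) gives the
inequality.
\end{proof}

\begin{proposition}\label{prop:spin}
The involution $\vp_i$ preserves spin.
\end{proposition}

\begin{proof}
An exchange between long blocks translates its two steps by opposite
multiples of $n$, which preserves their total weight. Every other exchange
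is a pass, and a slide is two passes, so Lemma~\ref{lem:pass} applies. A
snake preserves the chain of cores and the sum of the three indices. For a
fixed cover, $\wt(R_k)$ is $k/2$ plus a constant, so the total weight is
preserved here too.
\end{proof}

\subsection{Comparison with the ribbon swaps}

It remains to check that we have been studying the maps of Assaf and
Billey. We restate \cite[Definitions 6.1 and 6.2]{AB} in our notation.

Their witness has the median content. When $c_{i-1}=c_{i+1}$, it is the
longer of the two ribbons in a valley, the shorter in a peak, and
$Z_{i+1}$ if the lengths agree. This is our witness. Write $H=Z_h$, where
$\{h,j\}=\{i-1,i+1\}$. Their word ``nests'' corresponds to our ``inside''.
Their blocks are the connected components of the skew shape added by the
pair. These are our blocks, because the components of a skew shape
correspond to the maximal runs of consecutive contents in it. They apply
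the first of the following rules whose condition holds.
\begin{enumerate}
\item \emph{The pair is not abutting, or $B_X$ and $B_Y$ differ in shape
and {\upshape(T1)} fails.} Apply the \emph{basic swap}. It replaces the
middle core of the pair by the only other core in that rank two interval.
It interchanges the blocks holding the two stars, or simply their contents
if the pair is not abutting.
\item \emph{$H$ is a copy of $Z_j$.} Keep the chain. Move $c_h$ to the
other end of the triple of contents. Then shift the other two stars to
adjacent ribbons, toward $H$ if $h=i-1$ and away from $H$ if $h=i+1$.
\item \emph{$H$ lies inside a ribbon of the pair.} Apply a basic swap in
positions $i,h$, and then another in positions $i,j$.
\item \emph{Condition {\upshape(T1)} holds.} Change the chain as in rule
3, and move $c_h$ to the other end of the triple of contents. If $H$ and
$Z_j$ have congruent left endpoints, add the length of $H$ to the former
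$c_i$. If they have congruent right endpoints, subtract it from the former
$c_j$.
\item \emph{$B_X$ and $B_Y$ are distinct and have the same shape.} Keep
the chain and interchange the blocks holding the two stars.
\end{enumerate}

\begin{proposition}\label{prop:same}
These rules define the map $\vp_i$ of Definition~\ref{def:phi}.
\end{proposition}

\begin{proof}
A pass always changes the middle core. So a pass with four residues, or a
pass of a step forming a short block, is a basic swap.

Suppose $H$ is not trapped. With four residues or a short block, rule 1
applies and gives our exchange. With two long blocks, rules 1, 3 and 4 do
not apply. A copy of $X$ or $Y$ weakly between $X$ and $Y$ is a ribbon of
a long block, and by Lemma~\ref{lem:nest} it cannot equal $H$. So rule 2
does not apply either, and rule 5 gives our exchange.

Suppose $H$ is trapped, so that rule 1 does not apply. If $H$ is a ribbon
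of the pair, rule 2 gives our snake. Otherwise $H$ shares at most one
residue with the pair, and rule 2 does not apply. By
Lemma~\ref{lem:twopasses}, the slide changes the chain as rules 3 and 4
prescribe, and only the stars remain to be compared.

If $H$ lies inside a ribbon, then its endpoints are not endpoints of any
ribbon of the pair. So $H$ stays active during both passes. In a pass with
three residues it is then an active copy of $K$ in the fan, hence a short
block. Both passes are therefore basic swaps, as rule 3 requires.

If $H$ lies inside no ribbon, then (T1) holds and rule 4 applies. The
block around $H$ has several ribbons. Since $H$ is inside the block but
not inside its first ribbon, Lemma~\ref{lem:nest} applies. Thus $H$ is
contained in a ribbon, with which it shares a left or a right endpoint
$q$. That ribbon is a copy of $Z_j$, because consecutive active steps
share neither a left nor a right endpoint. If $q$ is the left endpoint of
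$H$, then $Z_i$ is a copy of $[p,q]$, and replacing $q$ by $q'$ adds the
length of $H$ to $c_i$. If $q$ is the right endpoint, then $Z_j$ is a copy
of $[p,q]$, and the length of $H$ is subtracted from $c_j$. The other
content does not change. This is rule 4.
\end{proof}

\section{The affine dual equivalence graph}\label{sec:graph}

For $n$-cores $\mu\subset\nu$, the \emph{affine dual equivalence graph}
$\G^{(n)}_{\nu/\mu}$ has as vertices the starred strong tableaux of shape
$\nu/\mu$, with their signatures. An edge of color $i$ joins $S^*$ to
$\vp_i(S^*)$ whenever the two differ. By Proposition~\ref{prop:same}, this
is the graph of \cite{AB}.

\begin{theorem}[Assaf and Billey]\label{thm:main}
For all $n$-cores $\mu\subset\nu$, the graph $\G^{(n)}_{\nu/\mu}$ is a
D graph, it is locally Schur positive on two colors, and spin is constant
on each of its connected components.
\end{theorem}

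\begin{proof}
Apply Proposition~\ref{prop:median} to the words $c_1\cdots c_m$.
Conditions (a) and (b) hold by Theorem~\ref{thm:inv}, since the witness
determines the median. Condition (c) holds because $\vp_i$ reads and
changes only the part of the chain between its cores of ranks $i-2$ and
$i+1$, and it fixes those two cores. The assertion about spin is
Proposition~\ref{prop:spin}.
\end{proof}

\begin{remark}
The proof shows that a two-colored component has generating function
$s_4$, $s_{1111}$, or a nonnegative combination of $s_{22}$ with just one
of $s_{31}$ and $s_{211}$. The computation in \cite[Lemma 7.13]{AB} also
lists the isomorphism types of these components. The theorem does not
require that list, and we do not rederive it.
\end{remark}

\appendix

\section{Examples}

Each line below shows an edge, as two triples of active steps starting at
the core $\mu$. The witness is underlined.
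\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|rcl}
n&\mu&\multicolumn{3}{c}{\text{edge}}\\ \hline
3&\emptyset&\underline{[0,1]},\,[-1,0],\,[1,3]&\leftrightarrow&
\underline{[0,1]},\,[1,2],\,[-1,0]\\
3&(1,1)&\underline{[1,3]},\,[0,1],\,[4,5]&\leftrightarrow&
\underline{[1,3]},\,[3,4],\,[1,2]\\
3&(1,1)&[1,3],\,[0,1],\,\underline{[1,2]}&\leftrightarrow&
\underline{[1,2]},\,[2,3],\,[0,2]\\
2&(1)&[1,2],\,[-2,-1],\,\underline{[-1,0]}&\leftrightarrow&
\underline{[-1,0]},\,[2,3],\,[-3,-2]
\end{array}
\]
The first edge is an exchange that passes the short block $[-1,0]$. The
second is an exchange between the long blocks $[0,2]$ and $[3,5]$. The
third is a slide, and the fourth is a snake. The total weights are $0$,
$2$, $1$ and $2$, respectively, on both sides. In every line the multiset
of contents changes while its median does not.

\end{document}
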